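\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\Ker}{{\sf Ker}\,}
\newcommand{\Coker}{{\sf Coker}\,}
\newcommand{\im}{{\sf Im}\,}
\newcommand{\Id}{{\sf Id}}
\newcommand{\Vect}{{\sf Vect}}
\newcommand{\Comod}{{\sf Comod}}
\newcommand{\Tilt}{{\sf Tilt}}
\newcommand{\tr}{{\sf tr}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\coev}{{\sf coev}}
\newcommand{\tev}{\widetilde{\sf ev}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Tt}{\mathcal T}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
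\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{The quantum group of a fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every fusion category over an algebraically closed field is the semisimplification of the category of tilting comodules over a finitely presented, quasi-hereditary Hopf algebra. The construction that produces the Verlinde categories from quantum groups at roots of unity therefore produces all fusion categories, including the exotic ones.

In characteristic zero, we also determine the Hopf retracts of the universal coacting Hopf algebras of Frobenius algebras. It follows that every spherical fusion category, and hence every Turaev--Viro theory, arises from the quantum symmetries of a Frobenius algebra. Symmetric Frobenius algebras give exactly the representation categories of semisimple Hopf algebras.
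\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hopf algebras give rise to fusion categories in two ways. The direct one is to take the representations of a semisimple Hopf algebra. This only yields categories with integral dimensions, and to reach all fusion categories one has to weaken the Hopf axioms, as Hayashi did \cite{Hay}. The second way starts from a Hopf algebra that is not semisimple. One selects a good family of representations, usually the tilting ones, and divides out the negligible morphisms. This is how the Verlinde categories are obtained from quantum groups at roots of unity and from algebraic groups in positive characteristic \cite{AP,GK}. Barrett and Westbury \cite{BW2} made it into a general procedure, now called semisimplification, which provides input for the Turaev--Viro construction of $3$-dimensional Topological Quantum Field Theories (TQFTs) \cite{TV,BW1}.

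It has remained unclear which fusion categories can be obtained in the second way. The problem of finding them is discussed in \cite{AAGTV}, and many semisimplifications are computed in \cite{EO}. The examples known to us are all built from Lie theory, finite groups or semisimple Hopf algebras. Categories such as Haagerup's \cite{AH} are called exotic because they do not appear to come from groups or quantum groups, see \cite{MoS}.

A related question motivated the work of Gro{\ss}kopf and Vercruysse \cite{GV}. They proved that the universal bialgebras $\Aa_{A,A}$ and $\Cc_{A,A}$ coacting and acting on a Frobenius algebra $A$ are Hopf algebras. Since Frobenius algebras describe $2$-dimensional TQFTs, they asked whether these ``endomorphism objects'' give rise to $3$-dimensional ones \cite[Section 6.2]{GV}.

Our main result (see Theorem~\ref{main}) is that \emph{every fusion category is the semisimplification of the category of tilting comodules over an ordinary Hopf algebra}. This Hopf algebra has an explicit finite presentation, and its comodules form a highest weight category, as for a reductive quantum group. The result holds in every characteristic and respects spherical structures.

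We then apply this to Frobenius algebras, in characteristic zero. A Hopf algebra turns out to be a retract of some $\Aa_{A,A}$ if and only if it is finitely presented and has a pivotal character (see Theorem~\ref{retract}). Consequently, \emph{every spherical fusion category arises from some $\Aa_{A,A}$}. For symmetric $A$, the case considered in \cite[Section 6.2]{GV}, one obtains exactly the representation categories of semisimple Hopf algebras, from $\Aa_{A,A}$ as well as from $\Cc_{A,A}$ (see Theorem~\ref{tqft}).

The idea behind the main result is the following. Hayashi's functor from a fusion category to vector spaces is separable Frobenius monoidal \cite{Szl,DP}, and McCurdy and Street \cite{MS} showed that such functors preserve connected string diagrams. A closed diagram picks up a factor $\nu\eta$, the counit applied to the unit, for each of its components. We tensor Hayashi's functor with $2\times2$ matrices carrying suitable non-tracial forms, and this makes $\nu\eta=1$. All closed diagrams of the fusion category are then computed by contracting ordinary tensors, and our Hopf algebra is the quantum symmetry group of these tensors. The main work is to show that it has no invariants besides the diagrams.

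Similar diagrams describe the representations of free wreath products \cite{LT,Fre,TW}. The quantum groups studied there are compact, so semisimplification has no effect on them. Our passage from diagrams to a highest weight structure follows the strategy of Raedschelders and Van den Bergh \cite{RV} for Manin's Hopf algebras. General highest weight envelopes of triangular monoidal categories are constructed in \cite{FG}.

Our Hopf algebras are infinite dimensional analogues of function algebras, and their representations are comodules. We do not prove the version of the main result for finite dimensional modules, which is the setting of \cite{BW2,AAGTV}. This and other questions are discussed at the end of the paper, after some examples.

\subsection*{Notations and conventions}
The field $k$ is algebraically closed. Its characteristic is arbitrary in Sections~\ref{se:prel} and~\ref{se:main}, and zero afterwards. Hopf algebras have a bijective antipode $S$, counit $\epsilon$ and comultiplication $h\mapsto h^{(1)}\ot h^{(2)}$. They are called finitely presented if they are so as algebras. Comodules are finite dimensional right comodules, with coaction $\rho(m)=m^{[0]}\ot m^{[1]}$.

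Monoidal categories are $k$-linear and treated as strict. We refer to \cite{EGNO} for fusion, pivotal and spherical categories. In a fusion category $\Ff$ we write $XY$ for $X\ot Y$, and we fix a set $I\ni\one$ of representatives of the simple objects.

\section{Preliminaries and first results}\label{se:prel}

\subsection{Comodules and semisimplification}\label{se:comod}

Let $H$ be a Hopf algebra and $M$ a comodule. We give $M^*$ the coaction for which $\ev:M^*\ot M\to k$ is colinear. Any nondegenerate colinear pairing $\omega:M'\ot M\to k$ identifies $M'$ with $M^*$. Hence the copairing inverse to $\omega$ is coinvariant. Moreover, a linear map $f$ from a comodule to $M'$ (resp.\ $M$) is colinear as soon as $\omega(f\ot\Id)$ (resp.\ $\omega(\Id\ot f)$) is.

A character $\chi:H\to k$ acts on every comodule by $\sigma=(\Id\ot\chi)\rho$. It is called \emph{pivotal} if for all $h\in H$
\begin{equation}\label{eq:piv}
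S^2(h)=\chi(h^{(1)})\,h^{(2)}\,\chi(Sh^{(3)}).
\end{equation}

\begin{lemma}\label{le:piv}
The identity \eqref{eq:piv} holds on the coefficients of a comodule $M$ if and only if the pairing
$$\tev:M\ot M^*\to k,\qquad m\ot\phi\mapsto\phi(\sigma m)$$
is colinear. If this holds for a family of comodules whose coefficients generate $H$, then $\chi$ is pivotal.
\end{lemma}

\begin{proof}
Write $\rho(m_j)=\sum_i m_i\ot u_{ij}$ in a basis of $M$. Colinearity means that $\sum_{i,l}\sigma_{li}u_{ij}S(u_{pl})=\sigma_{pj}$ for all $p,j$. Applying $S$ turns this into $S^2(u)\sigma u^{-1}=\sigma$, which is \eqref{eq:piv} for the $u_{ij}$. The last claim holds because both sides of \eqref{eq:piv} are algebra maps.
\end{proof}

A pivotal character thus makes $\Comod(H)$ a pivotal category. The two traces of an endomorphism $f$ are $\tr(\sigma f)$ and $\tr(\sigma^{-1}f)$.

Call a full subcategory $\Tt\subset\Comod(H)$ \emph{admissible} if it contains $k$ and is closed under tensor products, left and right duals, finite direct sums and direct summands. A tensor ideal of $\Tt$ is proper exactly when it meets $\End(k)=k$ trivially. Hence there is a largest proper tensor ideal, and the quotient by it is the \emph{semisimplification} $\overline\Tt$.

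Suppose that the two traces of a pivotal character agree on $\Tt$. Then this ideal consists of the negligible morphisms, that is, those $f$ for which all composites $fg$ have trace zero. In this case $\overline\Tt$ is semisimple and spherical, and its simple objects correspond bijectively to the indecomposable objects of $\Tt$ of nonzero categorical dimension, see \cite{BW2} and \cite[Theorem 2.6]{EO}.

\begin{definition}
A spherical fusion category \emph{arises from} $(H,\chi)$ if it is pivotally equivalent to $\overline\Tt$ for an admissible subcategory $\Tt\subset\Comod(H)$ on which the two traces agree.
\end{definition}

\subsection{Tilting comodules}\label{se:tilt}

Let $E$ be a finite dimensional algebra and $e$ an idempotent with $eEe=ke\neq0$. Then $EeE$ is a \emph{heredity ideal} if the multiplication $Ee\ot eE\to EeE$ is bijective. The algebra is \emph{quasi-hereditary} \cite{CPS} if it can be reduced to zero by successively factoring out heredity ideals. The modules $Ee$ and $(eE)^*$ met on the way are the \emph{standard} and \emph{costandard} modules $\Delta(\lambda)$ and $\nabla(\lambda)$. Labels $\lambda$ that are factored out later count as smaller. The classes of the $\nabla(\lambda)$ form a basis of the Grothendieck group.

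A module is \emph{tilting} if it has both a standard and a costandard filtration. By Ringel's theorem \cite{Rin}, the indecomposable tilting modules $T(\lambda)$ are indexed by the labels. A costandard filtration of $T(\lambda)$ involves $\lambda$ once, and otherwise only smaller labels.

A coalgebra $H$ is quasi-hereditary if it is the union of finite dimensional subcoalgebras $0=H_{-1}\subset H_0\subset H_1\subset\cdots$ such that $H_{n-1}^*$ is obtained from $H_n^*$ by successively factoring out heredity ideals, see \cite{RV}. The tilting modules of the algebras $H_n^*$ then form the full subcategory $\Tilt(H)\subset\Comod(H)$.

\subsection{Universal coacting Hopf algebras}

Let $A$ be a Frobenius algebra with counit $\nu$. Its Casimir element $e^1\ot e^2$ is the copairing inverse to $a\ot b\mapsto\nu(ab)$, and its comultiplication is $a\mapsto ae^1\ot e^2$. As in \cite{GV}, $\Aa_{A,A}$ is the algebra $Q$ that is universal among those with a linear map $A\to A\ot Q$ respecting multiplication, unit, comultiplication and counit. It is generated by the coefficients of $A$, subject to finitely many relations. By \cite[Theorems 3.5 and 4.3]{GV} it is a Hopf algebra, universal among those coacting on the Frobenius algebra $A$, and its Sweedler dual is the universal acting Hopf algebra $\Cc_{A,A}$.

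The Nakayama automorphism $\varsigma$ is defined by $\nu(ab)=\nu(b\varsigma(a))$. It preserves the Frobenius structure, so it is the action of a unique character $\chi_A$ of $\Aa_{A,A}$. Under the identification $A\cong A^*$, $b\mapsto\nu(b\,-)$, the pairing $\tev$ becomes $a\ot b\mapsto\nu(ab)$. Hence $\chi_A$ is pivotal by Lemma~\ref{le:piv}. It equals $\epsilon$ if and only if $A$ is symmetric.

\subsection{Normalized Frobenius functors}

\begin{definition}
A \emph{normalized Frobenius functor} between monoidal categories is a linear functor $G$ with a lax monoidal structure $(\mu,\eta)$ and an oplax monoidal structure $(\delta,\nu)$ such that
\begin{gather}
\begin{aligned}
(\mu_{X,Y}\ot\Id)(\Id\ot\delta_{Y,Z})&=\delta_{XY,Z}\,\mu_{X,YZ},\\
(\Id\ot\mu_{Y,Z})(\delta_{X,Y}\ot\Id)&=\delta_{X,YZ}\,\mu_{XY,Z},
\end{aligned}\label{eq:frob}\\
\mu_{X,Y}\,\delta_{X,Y}=\Id,\qquad \nu\eta=\Id.\label{eq:norm}
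\end{gather}
\end{definition}

Without the condition $\nu\eta=\Id$, these are the separable Frobenius monoidal functors of \cite{Szl,DP,MS}. The identity functor, with identities as structure maps, is an example. The following variant of Hayashi's functor is the starting point of our construction.

\begin{proposition}\label{pr:F}
Every fusion category $\Ff$ has a normalized Frobenius functor $F$ to finite dimensional vector spaces.
\end{proposition}

\begin{proof}
For $i,j\in I$ put $\Phi(X)_{ij}=\Hom(i,Xj)$. Call $x\in\Phi(X)_{hi}$ and $y\in\Phi(Y)_{ij}$ \emph{composable}, and put
$$x*y=(\Id_X\ot y)\,x\in\Phi(XY)_{hj}.$$
This product is natural and associative, with units $1_i=\Id_i\in\Phi(\one)_{ii}$. Decomposing $Yj$ into simple objects shows that it induces isomorphisms
\begin{equation}\label{eq:hay}
\bigoplus_{i\in I}\Phi(X)_{hi}\ot\Phi(Y)_{ij}\cong\Phi(XY)_{hj}.
\end{equation}

Choose nonzero scalars $\kappa_i$ with $\sum_{i\in I}\kappa_i=1$, and let $\lambda_{i1},\lambda_{i2}$ be the roots of $\lambda^2-\lambda+\kappa_i^{-1}$. They are nonzero and satisfy
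\begin{equation}\label{eq:lambda}
\lambda_{i1}+\lambda_{i2}=1,\qquad \sum_{i\in I}(\lambda_{i1}^{-1}+\lambda_{i2}^{-1})=1.
\end{equation}
Let $F(X)=M_2(k)\ot\bigoplus_{i,j}\Phi(X)_{ij}$. Write $x_{ab}=E_{ab}\ot x$, where $E_{ab}$ is a matrix unit. For $x\in\Phi(X)_{hi}$ and $y\in\Phi(Y)_{ij}$ define
\begin{align*}
\mu(x_{ab}\ot y_{bc})&=(x*y)_{ac}, & \eta(1)&=\sum_{i,a}(1_i)_{aa},\\
\delta((x*y)_{ac})&=\sum_b\lambda_{ib}\,x_{ab}\ot y_{bc}, & \nu((1_i)_{aa})&=\lambda_{ia}^{-1}.
\end{align*}
Here $\mu$ is zero if the two elements are not composable or the inner matrix indices differ, and $\nu((1_i)_{ab})=0$ for $a\ne b$. The map $\delta$ is well defined and natural by \eqref{eq:hay}.

The (co)associativity and (co)unit axioms follow directly from the corresponding properties of $*$. For $y\in\Phi(Y)_{ij}$ composable with $z$, both sides of the first identity in \eqref{eq:frob} send $v\ot(y*z)_{ac}$ to $\sum_b\lambda_{jb}\,\mu(v\ot y_{ab})\ot z_{bc}$. The second identity is the mirror image of the first. Finally, \eqref{eq:norm} is \eqref{eq:lambda}.
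\end{proof}

\section{The quantum group of a fusion category}\label{se:main}

We fix a fusion category $\Ff$ and the functor $F$ constructed in Proposition~\ref{pr:F}.

\subsection{The construction}

A \emph{word} is a finite sequence $\bX=(X_1,\dots,X_n)$ of elements of $I$. Its length is $|\bX|=n$, and the empty word is $\emptyset$. A \emph{vertex} is one of the symbols
$$\delta_\alpha:(Z)\to(X,Y),\quad \eta:\emptyset\to(\one),\quad
\mu_\beta:(X,Y)\to(Z),\quad \nu:(\one)\to\emptyset,$$
where $X,Y,Z\in I$, $\alpha\in\Hom(Z,XY)$ and $\beta\in\Hom(XY,Z)$. A \emph{step} is a vertex with arbitrary words juxtaposed on both sides. It is an \emph{up step} if it increases the length, and a \emph{down step} otherwise. A \emph{diagram} $\bX\to\bY$ is a formal linear combination of sequences of steps leading from $\bX$ to $\bY$.

Any normalized Frobenius functor $G$ on $\Ff$ evaluates words and diagrams, by
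$$G(\bX)=G(X_1)\ot\cdots\ot G(X_n),\quad G(\delta_\alpha)=\delta_{X,Y}G(\alpha),\quad G(\mu_\beta)=G(\beta)\mu_{X,Y},$$
and by its own $\eta$ and $\nu$. When $G$ is the identity functor of $\Ff$, we denote this evaluation by $\Pi$.

Let $\Dd$ be the monoidal category whose objects are the words, and whose morphisms are the linear maps $F(f)$ for all diagrams $f$. If $(\ev,\coev)$ is a duality between two elements of $I$, then $(\nu\mu_\ev,\delta_\coev\eta)$ evaluates to a duality, by \eqref{eq:frob} and the (co)unit axioms (see \cite{DP}). Hence $\Dd$ has left and right duals.

\begin{definition}
The algebra $H=H(\Ff)$ is generated by the entries of square matrices $u_X$ of size $\dim F(X)$, for $X\in I$, subject to the relations
\begin{equation}\label{eq:rel}
u_{\bY}\,F(f)=F(f)\,u_{\bX}
\end{equation}
for all vertices $f:\bX\to\bY$. Here $u_{\bX}$ is the Kronecker product of $u_{X_1},\dots,u_{X_n}$, and $u_\emptyset=1$.
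\end{definition}

It suffices to let $\alpha$ and $\beta$ run through bases, so $H$ is finitely presented. As a vector space, $H$ is the quotient of $\bigoplus_{\bX}\End_k(F(\bX))^*$ by the relations \eqref{eq:rel} for all steps $f$. In other words, $H$ is the coend of the forgetful functor $\Dd\to\Vect_k$. The coend of a monoidal functor from a category with left and right duals to finite dimensional vector spaces is a Hopf algebra with bijective antipode \cite{JS}. So $H$ is a Hopf algebra, the $F(\bX)$ are comodules with coefficient matrices $u_{\bX}$, and all morphisms of $\Dd$ are colinear.

\begin{theorem}\label{main}
Let $\Ff$ be a fusion category and $H=H(\Ff)$.
\begin{enumerate}[(1)]
\item Every colinear map $F(\bX)\to F(\bY)$ is the value of a diagram.
\item The coalgebra $H$ is quasi-hereditary, with the words as labels. Its tilting comodules are the direct summands of finite direct sums of comodules $F(\bX)$. In particular, $\Tilt(H)$ is admissible.
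\item There is a monoidal equivalence
$$\overline{\Tilt(H)}\simeq\Ff$$
that sends $F(X)$ to $X$ for all $X\in I$.
\item If $\Ff$ is spherical, then $H$ has a pivotal character whose two traces agree on all comodules, and for which this equivalence is pivotal.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Evaluating diagrams}

\begin{lemma}\label{le:peak}
Let $f:\bX\to\bY$ be an up step and $g:\bY\to\bX'$ a down step. There is a diagram $h$ with $G(g)G(f)=G(h)$ for every normalized Frobenius functor $G$, such that each sequence occurring in $h$ is either empty or a down step followed by an up step.
\end{lemma}

\begin{proof}
Compare the letters of $\bY$ produced by the vertex of $f$ with those consumed by the vertex of $g$. If these sets are disjoint, we interchange the two vertices.

Suppose that one set contains the other. By \eqref{eq:norm} and the (co)unit axioms, the composite of the vertices is $\nu\eta=\Id$, $G(\beta\alpha)$, $G(\beta)$ or $G(\alpha)$. In the last three cases $G$ is applied to a morphism between elements of $I$, which is zero or a multiple of an identity.

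In the remaining case, two pairs share exactly one letter. Up to mirror symmetry we have $\alpha:X\to Y_1Y_2$ and $\beta:Y_2Y_3\to X'$. By \eqref{eq:frob} and naturality,
$$(\Id\ot G(\mu_\beta))(G(\delta_\alpha)\ot\Id)=\delta_{Y_1,X'}\,G\big((\Id\ot\beta)(\alpha\ot\Id)\big)\,\mu_{X,Y_3}.$$
Write $(\Id\ot\beta)(\alpha\ot\Id)=\sum_t\alpha_t\beta_t$ as a sum of morphisms factoring through elements of $I$. The right hand side is then $\sum_tG(\delta_{\alpha_t})G(\mu_{\beta_t})$.
\end{proof}

\begin{lemma}\label{le:closed}
For every diagram $f:\emptyset\to\emptyset$, the scalars $F(f)$ and $\Pi(f)$ are equal.
\end{lemma}

\begin{proof}
We may assume that $f$ is a nonempty sequence of steps. It contains an up step followed immediately by a down step. Rewriting this pair by Lemma~\ref{le:peak} changes neither $F(f)$ nor $\Pi(f)$. In each resulting sequence, the sum of the lengths of the words visited is smaller. We conclude by induction.
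\end{proof}

\begin{proposition}\label{pr:Pi}
The rule $F(f)\mapsto\Pi(f)$ defines a full monoidal functor $\Pi:\Dd\to\Ff$.
\end{proposition}

\begin{proof}
For $Z\in I$, every morphism $Y_1\cdots Y_n\to Z$ is of the form $\Pi(g)$. This follows by induction on $n$, decomposing $Y_1Y_2$ into simple objects; for $n=0$ one uses $\eta$. The same holds for morphisms in the opposite direction. As $\Ff$ is semisimple, every morphism $\Pi(\bX)\to\Pi(\bY)$ therefore comes from a diagram.

It remains to show that $F(f)=0$ implies $\Pi(f)=0$. The diagrams $\delta_\coev\eta$ are sent by $\Pi$ to coevaluations. Bending the inputs of $f$ with them, we may assume that $f$ starts at $\emptyset$. If $\Pi(f):\one\to\Pi(\bY)$ were nonzero, it would have a left inverse $\Pi(g)$. Lemma~\ref{le:closed} would then give $1=\Pi(gf)=F(gf)=0$.
\end{proof}

\subsection{The dual algebra}

From now on we identify steps with their values under $F$. Fix a word $\bY$ of length $n$. A \emph{site} of $\bY$ is a pair of positions $\{p,p+1\}$, or a single position $\{p\}$ with $Y_p=\one$. To \emph{contract} a site means to replace the factor $F(Y_p)\ot F(Y_{p+1})$ of $F(\bY)$ by $F(Y_pY_{p+1})$ in the first case, and to delete $F(Y_p)$ in the second. Let $F_s$ be the result of contracting the site $s$. We have maps
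$$r_s:F_s\to F(\bY),\qquad \ell_s:F(\bY)\to F_s,$$
where $r_s$ is induced by $\delta$ or $\eta$, and $\ell_s$ by $\mu$ or $\nu$.

Two sites $s,t$ are \emph{compatible} if neither contains the other. In this case let $F_{st}$ be the result of contracting both. For overlapping pairs, this replaces three factors by $F(Y_pY_{p+1}Y_{p+2})$. Again $\delta$ and $\eta$ induce maps $r_{st}:F_{st}\to F_s$ and $r_{ts}:F_{st}\to F_t$. They satisfy $r_sr_{st}=r_tr_{ts}$, by coassociativity in the overlapping case. Put $P_1=\bigoplus_sF_s$ and $P_2=\bigoplus F_{st}$, summed over compatible sites $s<t$ for some ordering of the sites. We obtain two complexes
\begin{equation}\label{eq:cx}
P_2\xrightarrow{\ r'\ }P_1\xrightarrow{\ r\ }F(\bY),\qquad\qquad
F(\bY)\xrightarrow{\ \ell\ }P_1\xrightarrow{\ \ell'\ }P_2.
\end{equation}
Here $r=\sum_sr_s$, the map $r'$ equals $r_{st}-r_{ts}$ on $F_{st}$, and $\ell,\ell'$ are defined dually from $\mu$ and $\nu$.

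Decomposing the contracted letters into simple objects, we regard $P_1$ and $P_2$ as direct sums of spaces $F(\bX)$, with $|\bX|=n-1$ and $|\bX|=n-2$ respectively. Then $r,r'$ are matrices of up steps and $\ell,\ell'$ are matrices of down steps. Every up step ending at $\bY$ is a linear combination of entries of $r$, and every down step starting at $\bY$ is a linear combination of entries of $\ell$. We define the comodules
$$\nabla(\bY)=\Coker r,\qquad \Delta(\bY)=\Ker\ell.$$

For $Y\in I$, fix bases of the spaces $\Phi(Y)_{ij}$, using the $1_i$ for $Y=\one$. This gives a basis of $F(Y)$ consisting of vectors $x_{ab}$, and we call $ab$ the \emph{type} of $x_{ab}$. Order this basis totally, in such a way that
$$\text{type }21\ >\ \text{type }22\ >\ \text{type }11\ >\ \text{type }12,$$
and such that $o=(1_\one)_{22}$ is the largest vector of type $22$ in $F(\one)$. A \emph{monomial} of $F(\bY)$ is a tensor product of basis vectors. We order monomials lexicographically, and the \emph{leading monomial} of a nonzero vector is the largest one occurring in it.

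A monomial is \emph{marked} at $\{p,p+1\}$ if its factors there are $x_{a1}\ot y_{1c}$ with $x,y$ composable. It is marked at $\{p\}$ if its $p$-th factor is $o$. Let $N(\bY)$ be the span of the monomials that are not marked at any site.

\begin{lemma}\label{le:exact}
Both complexes \eqref{eq:cx} are exact at $P_1$, and $F(\bY)=N(\bY)\oplus\im r$.
\end{lemma}

\begin{proof}
The leading monomial of $\delta((x*y)_{ac})$ is $x_{a1}\ot y_{1c}$, and that of $\eta(1)$ is $o$. By \eqref{eq:hay}, the map $r_s$ therefore sends a basis of $F_s$ to vectors whose leading monomials are those marked at $s$, each occurring once. So for $0\neq v_s\in F_s$, the vector $r_s(v_s)$ is nonzero and its leading monomial is marked at $s$.

Suppose that a monomial $m$ is marked at two different sites $s,t$. The vector $o$ has type $22$, so it is neither of the form $x_{a1}$ nor of the form $y_{1c}$. Hence $s$ and $t$ are compatible. Moreover, $m$ is the leading monomial of $r_sr_{st}(w)=r_tr_{ts}(w)$ for some $w\in F_{st}$. This is clear for disjoint sites. For overlapping ones, $m$ contains $x_{a1}\ot y_{11}\ot z_{1c}$, and we obtain $w$ by replacing these factors with $(x*y*z)_{ac}$.

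Now take $0\ne v=(v_s)\in P_1$, and let $m$ be the largest of the leading monomials of the $r_s(v_s)$. If $m$ occurs for two sites $s,t$, subtract from $v$ a multiple of $r'(w)$ so as to remove $m$ from $r_s(v_s)$. Only $v_s$ and $v_t$ change. The operation lowers either $m$ or the number of sites for which $m$ occurs. After finitely many such operations, either $v=0$, or $m$ occurs for exactly one site. In the second case $r(v)$ is nonzero, with a marked leading monomial.

This shows that $\Ker r=\im r'$. It also shows that the leading monomials of elements of $\im r$ are exactly the marked ones, which gives the direct sum.

In the dual bases, the transposes of $\mu$ and $\nu$ are given by the same formulas as $\delta$ and $\eta$, with other nonzero coefficients. The values of the coefficients played no role above. The same argument therefore shows that the transpose of the second complex is exact.
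\end{proof}

For each word $\bY$, fix a monomial $\xi_{\bY}$ all of whose factors have type $12$, with $\xi_\emptyset=1$. It exists because $\Phi(Y)_{Y\one}\neq0$ for $Y\in I$. Let $\xi_{\bY}^*$ be the corresponding coordinate function. The formulas for $\mu,\nu,\delta,\eta$ show that
\begin{equation}\label{eq:xi}
\xi_{\bY}\in N(\bY)\cap\Delta(\bY),\qquad \xi_{\bY}^*(\im r)=0.
\end{equation}

The dual algebra $H^*$ consists of the families $\theta=(\theta_{\bX})$ of linear endomorphisms of the spaces $F(\bX)$ that commute with all steps. Let $E_n$ be the algebra defined in the same way using only words of length at most $n$, with $E_{-1}=0$.

\begin{proposition}\label{pr:ext}
For all $n\geq0$, restriction gives an exact sequence
$$0\to\bigoplus_{|\bY|=n}\Hom_k(\nabla(\bY),\Delta(\bY))\to E_n\to E_{n-1}\to0.$$
Consequently $H^*\to E_n$ is surjective, and $E_n$ is dual to the subcoalgebra $H_n\subset H$ spanned by the products of at most $n$ generators.
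\end{proposition}

\begin{proof}
To extend $\theta\in E_{n-1}$ means to choose, for each word $\bY$ of length $n$, a map $\theta_{\bY}$ with
$$\theta_{\bY}\,r=r\,\theta,\qquad \ell\,\theta_{\bY}=\theta\,\ell.$$
For $\theta=0$ this gives the stated kernel.

In general, $\theta$ acts on $P_1$ and $P_2$ and commutes with $r'$ and $\ell'$. By Lemma~\ref{le:exact} it preserves $\Ker r$ and $\im\ell$. By Lemma~\ref{le:peak} it commutes with $\ell r$. So the first equation defines $\theta_{\bY}$ on $\im r$, and the second equation holds on this subspace. On $N(\bY)$ we take any lift of $\theta\ell$ through $\ell$.

The last statement follows because $H^*$ is the inverse limit of the $E_n$, and the kernel of $H^*\to E_n$ is the annihilator of $H_n$.
\end{proof}

Let $\Dd^+\subset\Dd$ be the subcategory spanned by the identities and the composites of up steps.

\begin{proposition}\label{pr:free}
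For every word $\bY$, the evaluation map
$$\gamma:\ \widetilde F(\bY):=\bigoplus_{\bX}\Dd^+(\bX,\bY)\ot N(\bX)\longrightarrow F(\bY)$$
is bijective.
\end{proposition}

\begin{proof}
The spaces $\widetilde F(\bY)$ form a linear functor on $\Dd^+$, and $\gamma$ is natural. The matrices $r,r'$ have entries in $\Dd^+$ and satisfy $rr'=0$. Applying $\widetilde F$ to them gives a complex
$$\widetilde P_2\longrightarrow\widetilde P_1\xrightarrow{\ \tilde r\ }\widetilde F(\bY),$$
and $\widetilde F(\bY)=N(\bY)\oplus\im\tilde r$ by construction. By induction on $|\bY|$, the map $\gamma$ identifies $\widetilde P_1$ and $\widetilde P_2$ with $P_1$ and $P_2$. We obtain surjections $\Coker r'\to\im\tilde r\to\im r$. Their composite is bijective by Lemma~\ref{le:exact}, so both are. The claim follows from $F(\bY)=N(\bY)\oplus\im r$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
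\underline{(1)}. Since $\Dd$ has duals, it suffices to show that every coinvariant vector $v\in F(\bY)$ is the value of a diagram $\emptyset\to\bY$. By Proposition~\ref{pr:free} we can write $v=\sum_mf_m(m)$. Here $m$ runs through the unmarked monomials of all the spaces $F(\bX)$, and $f_m\in\Dd^+(\bX,\bY)$. Choose $m_0\in F(\bX_0)$ with $f_{m_0}\ne0$ and $n=|\bX_0|$ maximal. We have to exclude that $n>0$.

Consider the map $\nabla(\bX_0)\to\Delta(\bX_0)$ that sends $m_0$ to $\xi_{\bX_0}$ and the other unmarked monomials to zero. By Proposition~\ref{pr:ext}, it extends to an element $\theta\in H^*$ that vanishes on $F(\bX)$ for all other words of length at most $n$. Since $\theta$ commutes with the $f_m$, we get
$$\theta_{\bY}(v)=f_{m_0}(\xi_{\bX_0}).$$
This is nonzero by \eqref{eq:xi} and Proposition~\ref{pr:free}. On the other hand, $\theta_{\bY}(v)=\theta_\emptyset v$ because $v$ is coinvariant, and $\theta_\emptyset=0$ if $n>0$. Hence $n=0$.

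\underline{(2)}. For $|\bY|=n$, the subspace $J_{\bY}=\Hom_k(\nabla(\bY),\Delta(\bY))$ is an ideal of $E_n$. By \eqref{eq:xi} it contains the idempotent $e:v\mapsto\xi_{\bY}^*(v)\xi_{\bY}$. Then
$$eE_ne=ke,\qquad E_ne=J_{\bY}e\cong\Delta(\bY),\qquad eE_n=eJ_{\bY}\cong\nabla(\bY)^*,$$
and the multiplication $E_ne\ot eE_n\to J_{\bY}$ is the canonical isomorphism. So $J_{\bY}$ is a heredity ideal. The sum of these ideals is direct, so each of them stays a heredity ideal when others are factored out. By Proposition~\ref{pr:ext}, $H$ is quasi-hereditary. Its standard and costandard comodules are the $\Delta(\bY)$ and $\nabla(\bY)$, and shorter words are smaller.

Filter $F(\bY)$ by the subcomodules $\sum_{|\bX|\le d}\Dd^+(\bX,\bY)F(\bX)$, for $d\geq 0$. By Proposition~\ref{pr:free}, the successive quotients are
$$\bigoplus_{|\bX|=d}\Dd^+(\bX,\bY)\ot\nabla(\bX).$$
This is a costandard filtration that involves $\bY$ once, and otherwise only shorter words.

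The proof of Proposition~\ref{pr:free} used only the exactness of the first complex in \eqref{eq:cx} and a choice of complements to $\im r$. It therefore applies as well to the transposed down steps. This gives a filtration of the right $H^*$-module $F(\bY)^*$ by modules $\Delta(\bX)^*$, hence a standard filtration of $F(\bY)$. So $F(\bY)$ is tilting with largest label $\bY$, and it must contain $T(\bY)$ as a direct summand. This accounts for all indecomposable tilting comodules.

\underline{(3)}. By (1) and (2), $\Tilt(H)$ is the completion of $\Dd$ under finite direct sums and direct summands. The functor of Proposition~\ref{pr:Pi} thus extends to a full and essentially surjective monoidal functor $\Pi:\Tilt(H)\to\Ff$. A nonzero morphism $X\to Y$ of $\Ff$ gives a split monomorphism $\one\to YX^*$, so $\Ff$ has no nonzero proper tensor ideals. The kernel of $\Pi$ is therefore a maximal proper tensor ideal, hence the largest one.

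\underline{(4)}. Let $d_i$ be the categorical dimension of $i\in I$. It is nonzero because $\Ff$ is semisimple. Define a natural automorphism $\sigma$ of $F$ by
$$\sigma(x_{ab})=\frac{\lambda_{jb}\,d_j}{\lambda_{ia}\,d_i}\,x_{ab},\qquad x\in\Phi(X)_{ij}.$$
It commutes with $\mu,\eta,\delta,\nu$, so it is the action of a character $\chi$ of $H$.

Let $X'\in I$ be dual to $X\in I$, with evaluations $\ev:X'X\to\one$ and $\tev:XX'\to\one$ related by the pivotal structure. We obtain nondegenerate colinear pairings $\omega=\nu\mu_{\ev}$ and $\widetilde\omega=\nu\mu_{\tev}$. We claim that
\begin{equation}\label{eq:pair}
\widetilde\omega(v\ot w)=\omega(w\ot\sigma v),\qquad v\in F(X),\ w\in F(X').
\end{equation}
On basis vectors, both sides vanish unless $v=x_{ab}$ and $w=y_{ba}$, with $x\in\Phi(X)_{ij}$ and $y\in\Phi(X')_{ji}$. In that case define scalars $s,s'$ by
$$(\tev\ot\Id_i)(x*y)=s\,\Id_i,\qquad(\ev\ot\Id_j)(y*x)=s'\,\Id_j.$$
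Then $\widetilde\omega(v\ot w)=s/\lambda_{ia}$ and $\omega(w\ot v)=s'/\lambda_{jb}$. Put
$$\hat y=(\tev\ot\Id_i)(\Id_X\ot y):Xj\to i.$$
We have $\hat yx=s\,\Id_i$, while $s'\,\Id_j$ is the partial trace of $x\hat y$ over $X$. Cyclicity of the trace gives $sd_i=s'd_j$, and \eqref{eq:pair} follows.

By \eqref{eq:pair} and Lemma~\ref{le:piv}, $\chi$ is pivotal, and $\omega,\widetilde\omega$ are the two evaluations of $F(X)$ for this pivotal structure. The functor $\Pi$ sends them to $\ev$ and $\tev$. So $\Pi$ respects the pivotal structures on the objects $F(X)$, and hence on their tensor products, sums and summands.

In particular, $\tr(\sigma)=\tr(\sigma^{-1})$ on every $F(\bX)$. By the filtration in (2), the classes of these comodules span the Grothendieck group. The equality therefore holds on all simple comodules, and the two traces agree on all endomorphisms of semisimple comodules. An endomorphism of an arbitrary comodule preserves the socle filtration, so the two traces agree on it as well. This last reduction is taken from \cite[Section 2.1]{AAGTV}.
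\end{proof}

\section{Quantum symmetries of Frobenius algebras}\label{se:frob}

From now on $k$ has characteristic zero. We first describe a finitely presented Hopf algebra by finitely many invariant subspaces. We then build these subspaces into the radical of a Frobenius algebra.

\subsection{Retracts of universal coacting Hopf algebras}

\begin{lemma}\label{le:pres}
Let $H$ be a finitely presented Hopf algebra. There are a comodule $U$ and finitely many subcomodules $R_j\subset U^{\ot n_j}$, with $1\le n_j\le3$, that have the following property. Let $\pi:L\to H$ be a Hopf algebra morphism, and suppose that the coaction on $U$ lifts to an $L$-coaction for which all $R_j$ are subcomodules. Then $\pi$ has a Hopf algebra section.
\end{lemma}

\begin{proof}
Take a finite dimensional subcoalgebra $C_0\ni1$ that generates $H$. In terms of a basis of $C_0$, the algebra $H$ is defined by relations of degree at most $d$, for some $d\geq1$. Put $C=C_0^d$ and $D=C^2$. Then a linear map $\theta$ from $D$ to an algebra extends to an algebra morphism on $H$, provided that $\theta(1)=1$ and $\theta(xy)=\theta(x)\theta(y)$ for all $x,y\in C$.

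Let $U=D\oplus kt$, where $H$ coacts on $D$ by comultiplication and $t$ is coinvariant. As the $R_j$ we take
\begin{gather*}
C,\quad D,\quad kt,\quad k(t-1),\qquad \{x\ot t-t\ot f(x)\mid x\in D\},\\
\operatorname{span}\{x\ot y\ot t-t\ot t\ot xy\mid x,y\in C\},
\end{gather*}
where $f$ runs through a basis, containing $\Id$, of the colinear endomorphisms of $D$.

Let $\rho$ be a lift as in the statement. Then $\rho(t)=t\ot g$ for a grouplike element $g$ with $\pi(g)=1$. A linear map between comodules is colinear if and only if its graph is a subcomodule. For $f=\Id$, this tells us that $g$ commutes with the coefficients of $D$. Consider the $L$-coaction
$$\tilde\rho(x)=x^{[0]}\ot x^{[1]}g^{-1}$$
on $D$, which again lifts the given one. The remaining graphs show that the unit $k\to D$, all the maps $f$, and the multiplication $C\ot C\to D$ are colinear for $\tilde\rho$.

Put $\theta=(\epsilon\ot\Id)\tilde\rho:D\to L$. The coaction $\tilde\rho$ commutes with the maps $x\mapsto\phi(x^{(1)})x^{(2)}$ for all $\phi\in D^*$. It follows that $\tilde\rho(x)=x^{(1)}\ot\theta(x^{(2)})$. Hence $\theta$ is a coalgebra morphism with $\pi\theta=\Id_D$. It also satisfies $\theta(1)=1$ and $\theta(xy)=\theta(x)\theta(y)$ for $x,y\in C$. Its extension to $H$ is the required section.
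\end{proof}

\begin{theorem}\label{retract}
Let $H$ be a finitely presented Hopf algebra with a pivotal character $\chi$. There are a Frobenius algebra $A$ and Hopf algebra morphisms
$$H\xrightarrow{\ \iota\ }\Aa_{A,A}\xrightarrow{\ \pi\ }H$$
with $\pi\iota=\Id$ and $\chi_A=\chi\pi$. If $\chi=\epsilon$, then $A$ is symmetric.

Consequently, the Hopf retracts of the $\Aa_{A,A}$ are exactly the finitely presented Hopf algebras that have a pivotal character. For symmetric $A$, they are exactly the finitely presented Hopf algebras with $S^2=\Id$.
\end{theorem}

\begin{proof}
Take $U$ and $R_1,\dots,R_r$ as in Lemma~\ref{le:pres}. We are free to enlarge this list, so we may assume that $R_1=0$.

\underline{The Frobenius algebra}. Let $B=k\oplus U\oplus U^{\ot2}\oplus U^{\ot3}$ be the truncated tensor algebra, with unit $e_0$. For $1\le j\le r$, let $M_j=B/BR_j$, and let $m_j\in M_j$ be the class of $e_0$. Let $D_j=ke_j\oplus W_j$ be the algebra with unit $e_j$ and $W_j^2=0$, where the dimension of $W_j$ will be chosen below. We give $D_j$ the trivial coaction, and let it act on the right of $M_j$ with $M_jW_j=0$. The triangular matrix algebra
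$$\Lambda=\begin{pmatrix}B&\bigoplus_jM_j\\0&\prod_jD_j\end{pmatrix}$$
is then an $H$-comodule algebra. It is graded, with $e_0,\dots,e_r$ in degree $0$ and with $U$, $m_j$, $W_j$ in degree $1$. The character $\chi$ acts on it by a graded algebra automorphism $\sigma$ that fixes all $e_j$ and $m_j$.

Let $A=\Lambda\oplus\Lambda^*$ be the twisted trivial extension, defined by
$$\Lambda^*\Lambda^*=0,\qquad(x\phi x')(y)=\phi(x'y\,\sigma(x)),\qquad\nu(x+\phi)=\phi(1).$$
We have $\ev(\phi x\ot y)=\ev(\phi\ot xy)$ and $\tev(y\ot x\phi)=\tev(yx\ot\phi)$. By Section~\ref{se:comod}, the multiplication of $A$ is therefore colinear. So are the unit and $\nu$. The formulas $\nu(\phi x)=\phi(x)$ and $\nu(x\phi)=\phi(\sigma x)$ show that $A$ is Frobenius. In terms of dual bases $x_i$, $x^i$ of $\Lambda$ and $\Lambda^*$, its Casimir element is
$$e^1\ot e^2=\sum_i\big(x_i\ot x^i+x^i\ot\sigma^{-1}(x_i)\big).$$
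It is coinvariant, being inverse to a colinear pairing.

Thus $H$ coacts on the Frobenius algebra $A$, and we obtain a Hopf algebra morphism $\pi:L\to H$, where $L=\Aa_{A,A}$. The character $\chi$ acts on $\Lambda^*$ by $\phi\mapsto\phi\sigma^{-1}$, so it acts on $A$ as the Nakayama automorphism. Hence $\chi_A=\chi\pi$. In particular, $A$ is symmetric if $\chi=\epsilon$.

\underline{The radical is an $L$-subcomodule}. Let $J=\Lambda_{>0}\oplus\Lambda^*$, so that $A/J=\bigoplus_{j=0}^rke_j$. The functional $\tau(a)=\nu(e^1e^2a)$ is $L$-colinear. It vanishes on $\Lambda^*$, and for $y\in\Lambda$ we have
$$\tau(y)=\tr\big(x\mapsto y\,\sigma(x)\big)+\tr\big(x\mapsto\sigma^{-1}(x)\,y\big),$$
with traces taken over $\Lambda$. So $\tau(J)=0$, and
$$c_j:=\tau(e_j)=\tr(\sigma|_{e_j\Lambda})+\tr(\sigma^{-1}|_{\Lambda e_j}).$$
Appending the subspace $U$ to the list of the $R_j$ raises $c_0$ by $1$, so we may assume $c_0\ne0$. Raising $\dim W_j$ by $1$ raises $c_j$ by $2$ and leaves the other constants unchanged. In characteristic zero, we can thus arrange that $c_0,\dots,c_r$ are nonzero and pairwise different.

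Now $J$ is the kernel of the $L$-colinear form $a\ot b\mapsto\tau(ab)$, so it is an $L$-subcomodule. The induced form on $A/J$ is nondegenerate, so its copairing $\sum_jc_j^{-1}e_j\ot e_j$ is coinvariant. Then $\sum_jc_j^{-1}e_j$ is coinvariant as well. This element generates the algebra $A/J$, and therefore $L$ coacts trivially on $A/J$.

\underline{Recovering the subspaces}. It follows that the spaces $Q_n=J^n/J^{n+1}$ and $e_iQ_ne_j$ are $L$-comodules, and that multiplication between them is colinear. We have $e_i\Lambda^*e_j=(e_j\Lambda e_i)^*$. So $e_0\Lambda^*e_j=0$ for $j\ge1$, and $e_0\Lambda^*e_0=B^*$. Since $R_1=0$, the map $y\mapsto ym_1$ is injective on $B$, which gives $B^*\subset m_1\Lambda^*\subset J^2$. For $j\geq1$ we thus find, as $H$-comodules,
$$e_0Q_1e_0=U,\qquad e_0Q_1e_j=km_j,\qquad e_0Q_{n_j+1}e_j=U^{\ot n_j}/R_j.$$
The first identity lifts the coaction on $U$ to $L$. The $L$-colinear multiplication
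$$U^{\ot n_j}\ot km_j\to Q_{n_j+1}$$
has kernel $R_j\ot km_j$. As $L$ coacts on $km_j$ by a grouplike element, which is invertible, $R_j$ is an $L$-subcomodule. Lemma~\ref{le:pres} now provides $\iota$.

\underline{The converse}. Suppose that $H$ is a Hopf retract of some $\Aa_{A,A}$, by means of $\iota$ and $\pi$. Then $H$ is the quotient of $\Aa_{A,A}$ by the relations $x=\iota\pi(x)$, where $x$ runs through a finite set of generators. So $H$ is finitely presented. The character $\chi_A\iota$ is pivotal, and it equals $\epsilon$ when $A$ is symmetric.
\end{proof}

\subsection{The fusion categories of a Frobenius algebra}

The finite dimensional $\Cc_{A,A}$-modules are the comodules over the Sweedler dual $\Cc_{A,A}^\circ$. Condition (b) below is therefore about the representations of the universal acting Hopf algebra.

\begin{theorem}\label{tqft}
Let $\Ff$ be a spherical fusion category.
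\begin{enumerate}[(1)]
\item There is a Frobenius algebra $A$ such that $\Ff$ arises from $(\Aa_{A,A},\chi_A)$.
\item The following are equivalent.
\begin{enumerate}[(a)]
\item $\Ff$ arises from $(\Aa_{A,A},\epsilon)$ for a symmetric Frobenius algebra $A$.
\item $\Ff$ arises from $(\Cc_{A,A}^\circ,\epsilon)$ for a symmetric Frobenius algebra $A$.
\item $\Ff$ is pivotally equivalent to $\Comod(K)$, with the ordinary traces, for a finite dimensional semisimple Hopf algebra $K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
An injective Hopf algebra morphism induces a fully faithful monoidal functor on comodules, whose image is closed under subcomodules. Suppose that the morphism respects given pivotal characters. Then whatever arises from its source also arises from its target.

\underline{(1)}. By Theorem~\ref{main}, $\Ff$ arises from $(H(\Ff),\chi)$. Theorem~\ref{retract} gives an embedding $\iota:H(\Ff)\to\Aa_{A,A}$ with $\chi_A\iota=\chi$.

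\underline{(2)}. We use the theorems of Larson and Radford \cite{LR1,LR2}: for a finite dimensional Hopf algebra in characteristic zero, semisimplicity, cosemisimplicity and $S^2=\Id$ are equivalent.

Assume (c). By Theorem~\ref{retract}, $K$ is a Hopf retract of $\Aa_{A,A}$ for a symmetric $A$. Taking Sweedler duals twice, $K$ is also a Hopf retract of $\Cc_{A,A}^\circ$. This gives (a) and (b).

Conversely, assume (a) or (b). Then $\Ff\simeq\overline\Tt$, where $\Tt$ is an admissible category of comodules over a Hopf algebra with $S^2=\Id$, and the traces are the ordinary ones. Every indecomposable object of $\Tt$ has nonzero dimension, so there are only finitely many of them. The coefficients of the objects of $\Tt$ therefore span a finite dimensional Hopf subalgebra $K$, which is semisimple and cosemisimple. Every simple $K$-comodule is then a direct summand of an object of $\Tt$. Hence $\Tt=\Comod(K)=\overline\Tt$.
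\end{proof}

\section{Examples}

\begin{example}
Let $\Ff$ be the trivial fusion category. Then $\lambda_{\one1}=q$ and $\lambda_{\one2}=q^{-1}$ are the primitive sixth roots of unity. We have $F(\one)=M_2(k)$ with $\nu(x)=q^{-1}x_{11}+qx_{22}$, and $H(\Ff)$ is the universal coacting Hopf algebra of this Frobenius algebra. This is a quantum $SO(3)$, see \cite{Mro}. The unmarked monomials of length $n$ are
$$E_{12}^{\ot p}\ot E_{21}^{\ot(n-p)}\qquad\text{and}\qquad E_{12}^{\ot p}\ot E_{11}\ot E_{21}^{\ot(n-p-1)}.$$
So the costandard comodules have the familiar dimensions $2n+1$.
\end{example}

\begin{remark}
The proofs of parts (1) and (2) of Theorem~\ref{main} work for any value of $\nu\eta=\sum_i\kappa_i$. The Hopf algebra $H(\Ff)$ thus belongs to a family in which the dimensions $\dim H_n=\sum_{|\bY|\le n}(\dim N(\bY))^2$ are constant. If we write $\nu\eta=(q+q^{-1})^2$, then the normalization $\nu\eta=1$ says that $q^2$ is a primitive cube root of unity. In this sense, every fusion category comes from a quantum group at a root of unity.
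\end{remark}

\begin{example}
Let $\Ff$ be the category of vector spaces graded by a finite group $G$, with associator given by a $3$-cocycle whose class is nontrivial. All the comodules $F(g)$ have dimension $4|G|$. Since $\Ff$ has no fibre functor, Theorem~\ref{tqft} shows that it arises from a Frobenius algebra, but not from a symmetric one.
\end{example}

\begin{example}
Let $k=\mathbb C$, and let $\Ff$ be a Haagerup category with the six simple objects $g^i$ and $g^iX$, where
$$g^3=\one,\qquad Xg=g^2X,\qquad XX=\one\oplus X\oplus gX\oplus g^2X.$$
Then $\dim F(g^i)=24$ and $\dim F(g^iX)=60$. The comodule $F(X)$ has exactly one indecomposable summand of nonzero categorical dimension. For the unitary spherical structure, this dimension is $(3+\sqrt{13})/2$. By Lemma~\ref{le:closed}, every closed planar diagram of $\Ff$ is a contraction of ordinary tensors over spaces of dimension at most $60$.
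\end{example}

\section{Conclusions and outlook}

\subsection{Remaining questions}

We have seen that being a semisimplified category of tilting comodules puts no restriction on a fusion category. The following refinements are not settled by our methods.
\begin{enumerate}
\item The Hopf algebra $H(\Ff)$ is always infinite dimensional.
\begin{quote}
Does every spherical fusion category arise from the finite dimensional modules over a Hopf algebra? Can that Hopf algebra be finite dimensional?
\end{quote}
\item We do not lift a braiding of $\Ff$ to $\Tilt(H(\Ff))$.
\begin{quote}
Which braided fusion categories arise, together with their braiding, from coquasitriangular Hopf algebras?
\end{quote}
\item The proof of Theorem~\ref{tqft}(2) relies on the fact that nonzero comodules have nonzero dimension.
\begin{quote}
Which fusion categories arise from symmetric Frobenius algebras in positive characteristic?
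\end{quote}
\end{enumerate}

\subsection{Consequences for topological quantum field theory}

Symmetric Frobenius algebras correspond to open $2$-dimensional TQFTs \cite{LP}. Arbitrary Frobenius algebras correspond to planar open TQFTs, in which the strips are not allowed to cross \cite{Lau}. In dimension $3$, every spherical fusion category defines a Turaev--Viro theory \cite{TV,BW1}.

In this language, Theorem~\ref{tqft} gives an algebraic answer to the question of \cite[Section 6.2]{GV}. The endomorphism Hopf algebras of open TQFTs produce, by semisimplification, exactly the Turaev--Viro theories of semisimple Hopf algebras. Those of planar open TQFTs produce all Turaev--Viro theories. The passage from dimension $2$ to dimension $3$ involves the choice of an admissible subcategory, and the geometric interpretation asked for in \cite{GV} remains open.

\end{document}
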